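\documentclass{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}
\newdefinition{remark}{Remark}
\newdefinition{ques}{Question}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\begin{frontmatter}
\title{Short proofs for the commuting graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of the two principal theorems of Arvind, Cameron, Ma
and Maslova on commuting graphs of finite groups.
\begin{enumerate}
\item Commuting graphs on $n$ vertices can be recognized in time
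$2^{O(\log^3 n)}$. One bound on the size of a faithful module replaces the
construction of the simple groups family by family.
\item The non-abelian simple groups whose commuting graph is a cograph are
the groups $\PSL_2(2^a)$ and the Suzuki groups. Our proof uses neither the
classification of finite simple groups nor the odd order theorem.
\end{enumerate}
We also give short proofs of their polynomial algorithm for extraspecial
groups and of their structure theorem, both in slightly stronger forms.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The \emph{commuting graph} $\Gamma(G)$ of a finite group $G$ has the elements
of $G$ as vertices, with an edge between each two distinct elements that
commute. Its study goes back to Brauer and Fowler~\cite{BF}; see
Cameron~\cite{Cam} for a survey. Arvind, Cameron, Ma and Maslova~\cite{ACMM}
considered two questions about it. The first is the subject of Part~I.

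\begin{ques}\label{q1}
How quickly can one decide whether a given graph on $n$ vertices is the
commuting graph of some group?
\end{ques}

They give the bound $2^{O(\log^3n)}$, by listing the groups of order $n$ and
applying Babai's isomorphism test. Most of the work lies in the listing, for
which they construct each family of simple groups and encode an arbitrary
group by cube generating sequences. We keep the outline, but obtain the list
from exhaustive search and Gaussian elimination (Theorems~\ref{list}
and~\ref{quasi}). The Classification of Finite Simple Groups (CFSG) enters
only through a one-paragraph estimate, Lemma~\ref{module}. We also shorten
their polynomial algorithm for extraspecial $p$-groups, and allow $p=2$
(Theorem~\ref{extra}).

Part~II concerns a question taken from \cite[Question 14]{Cam}.

\begin{ques}\label{q2}
Which groups have a commuting graph that is a cograph, or is chordal?
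\end{ques}

The simple groups in the cograph case are determined in \cite{ACMM} by using
CFSG and examining the alternating, sporadic and Lie type groups in turn. We
observe that $\Gamma(G)$ is a cograph exactly when commuting elements have
comparable centralizers (Lemma~\ref{nested}). The maximal centralizers of a
simple group then partition it, and an elementary argument with involutions
shows that the group is a Zassenhaus group of odd degree. Suzuki identified
these groups in 1962, and the classification follows (Theorem~\ref{simple}).
The case analysis disappears, and CFSG is replaced by the four classical
results collected in Theorem~\ref{classical}. The same lemma shows that a
commuting graph which is a cograph is chordal, so the two cases of the
structure theorem of \cite{ACMM} become one (Theorem~\ref{structure}).

No result of \cite{ACMM} is assumed. Earlier work behind the individual
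arguments is discussed in the sections where they occur.

\section{Preliminaries}

Groups are finite, graphs are simple, and logarithms are to base $2$.
Permutations act on the right, and $x^g=g^{-1}xg$. We write $C(x)$ for
$C_G(x)$; this is the closed neighbourhood of $x$ in $\Gamma(G)$. A graph is
a \emph{cograph} if it has no induced path on four vertices, and is
\emph{chordal} if it has no induced cycle of length at least four.

Besides CFSG, Part~I uses the next two theorems.

\begin{theorem}[Babai~\cite{Babai}; for the exponent, Helfgott~\cite{Helf}]
\label{gi}
In time $2^{O(\log^3n)}$ one can decide whether two $n$-vertex graphs are
isomorphic, and find an isomorphism if there is one.
\end{theorem}

Let $Q$ be a group and $A$ a left $\F_pQ$-module. The space $Z^2(Q,A)$ of
cocycles consists of the maps $f:Q\times Q\to A$ with
\[
xf(y,z)-f(xy,z)+f(x,yz)-f(x,y)=0\qquad(x,y,z\in Q).
\]
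The subspace $B^2(Q,A)$ consists of the maps $(x,y)\mapsto xh(y)-h(xy)+h(x)$
with $h:Q\to A$, and $H^2(Q,A)=Z^2(Q,A)/B^2(Q,A)$. A cocycle $f$ makes
$A\times Q$ into a group, with product
\begin{equation}\label{ext}
(u,x)(v,y)=(u+xv+f(x,y),\,xy).
\end{equation}

\begin{theorem}[{\cite[IV.3.12 and III.10.3]{Brown}}]\label{coh}
\begin{enumerate}
\item Formula \eqref{ext} gives a bijection from $H^2(Q,A)$ to the set of
equivalence classes of extensions with kernel $A$, quotient $Q$ and the given
action.
\item If $P$ is a Sylow $p$-subgroup of $Q$, then the restriction map
$H^2(Q,A)\to H^2(P,A)$ is injective.
\end{enumerate}
\end{theorem}

In Part~II, CFSG is replaced by the following results.

\begin{theorem}\label{classical}
\begin{enumerate}
\item {\rm(Frobenius; see \cite[35.24]{Asch})} If $1<M<G$ and $M\cap M^g=1$
for all $g\notin M$, then $M$ has a normal complement in $G$.
\item {\rm(Thompson~\cite{Thom})} A group with a fixed-point-free
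automorphism of prime order is nilpotent.
\item {\rm(Feit, Hall and Thompson~\cite{FHT})} A group of odd order in which
all non-identity elements have nilpotent centralizers is solvable.
\item {\rm(Suzuki~\cite{Suz62}; see also \cite[Chapter XI]{HB})} Let $G$ be a
doubly transitive permutation group of odd degree, with no regular normal
subgroup, in which only the identity fixes three points. Then $G$ is
isomorphic to $\PSL_2(2^a)$ with $a\ge2$ or to $\Sz(2^{2a+1})$ with $a\ge1$.
\end{enumerate}
\end{theorem}

\part{Recognizing the commuting graph}

\section{Commuting graphs of extraspecial groups}

Let $E$ be extraspecial of order $p^{2r+1}$, where $p$ is any prime.
Commutation induces a non-degenerate alternating form on
$V=E/Z(E)\cong\F_p^{2r}$, and two elements commute precisely when their images
are orthogonal. Such a form is unique up to isometry, so $\Gamma(E)$ depends
only on $p$ and $r$. We may therefore take $E=\F_p^{2r}\times\F_p$, with
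\[
(x,s)(y,t)=\Bigl(x+y,\ s+t+\sum_{i=1}^r x_{2i-1}y_{2i}\Bigr).
\]
The standard basis $v_1,\dots,v_{2r}$ of $V$ is then symplectic.

As in \cite{ACMM}, we contract twins and choose hyperbolic pairs greedily.
The remaining labels come from the classical construction of the M\"obius
net, recalled in the next lemma. A \emph{point} is a $1$-dimensional subspace.

\begin{lemma}\label{net}
Let $v_1,\dots,v_d$ be a basis of $\F_p^d$, with $d\ge3$, and put
$u=\sum_iv_i$. Starting from $\gen{v_1},\dots,\gen{v_d},\gen u$, every point
can be reached by steps in which one intersects subspaces spanned by points
already reached.
\end{lemma}

\begin{proof}
For distinct $i,j,l$ and $t\in\F_p$ we have
\begin{align*}
\gen{v_i+v_j}&=\gen{v_i,v_j}\cap\gen{u,\ v_h:h\ne i,j},\\
\gen{v_l-v_j}&=\gen{v_j,v_l}\cap\gen{v_i+v_j,\ v_i+v_l},\\
\gen{v_i+tv_j+v_l}&=\gen{v_i+tv_j,\ v_l}\cap\gen{v_i+v_l,\ v_j},\\
\gen{v_i+(t+1)v_j}&=\gen{v_i,v_j}\cap\gen{v_i+tv_j+v_l,\ v_l-v_j}.
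\end{align*}
Since $p$ is prime, these give all points $\gen{v_i+tv_j}$. Finally, if
$x=\sum_jx_jv_j$ with $x_i=1$, then
$\gen x=\bigcap_{j\ne i}\gen{v_i+x_jv_j,\ v_h:h\ne i,j}$. \qed
\end{proof}

\begin{theorem}\label{extra}
Given a graph $X$ with $p^{2r+1}$ vertices, where $p$ is prime and $r\ge1$,
one can decide in polynomial time whether $X$ is the commuting graph of an
extraspecial group and, if it is, find an isomorphism $\Gamma(E)\to X$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the graph on the points of $V$ in which adjacency is
orthogonality. Call two vertices of a graph \emph{twins} if their closed
neighbourhoods are equal. Elements of $E$ are twins exactly when their images
span the same subspace of $V$. So $\Gamma(E)$ has $p$ dominating vertices,
the other twin classes have size $p(p-1)$, and deleting the former and
contracting the latter produces $\Delta$. Reject $X$ unless it has the same
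number of dominating vertices and its other twin classes have the same size.
Let $Y$ be the graph obtained from $X$ in the same way. Then $X\cong\Gamma(E)$
if and only if $Y\cong\Delta$, and an isomorphism $\Delta\to Y$ lifts by
arbitrary bijections between corresponding classes. If $r=1$, we need only
check that $Y$ has no edges. Assume that $r\ge2$.

For a set $S$ of vertices of a graph, let $S^\perp$ be the intersection of
their closed neighbourhoods. In $\Delta$, the set $S^{\perp\perp}$ consists of
the points in the span of $S$. Thus the steps of Lemma~\ref{net} are
operations on the graph, and they commute with graph isomorphisms.

For $i=1,\dots,r$, choose distinct non-adjacent vertices $a_i,b_i$ of $Y$ in
$\{a_1,b_1,\dots,a_{i-1},b_{i-1}\}^\perp$, rejecting if there are none. If
$Y\cong\Delta$, these choices are possible and the chosen points are spanned
by a symplectic basis. Hence some isomorphism $\varphi:\Delta\to Y$ takes
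$\gen{v_{2i-1}}$ to $a_i$ and $\gen{v_{2i}}$ to $b_i$ for all $i$.

Try each vertex of $Y$ as the image of $\gen u$. Repeat in $Y$ the steps of
Lemma~\ref{net}, one for each new point, abandoning the trial if a step does
not produce exactly one vertex. Accept if some trial yields an isomorphism.
The trial with $\varphi(\gen u)$ yields $\varphi$, so the algorithm is correct.
There are at most $|Y|$ trials, each with at most $|Y|$ steps of polynomial
cost. \qed
\end{proof}

\section{A quasipolynomial algorithm for arbitrary groups}

We build groups one minimal normal subgroup at a time. This is the usual
method in the construction of group libraries \cite{BEO,Hul}, and the count is
in the spirit of the enumeration theorems of Neumann~\cite{Neu} and McIver and
Neumann~\cite{MN}. Our point is that the crudest version of the method already
meets the required time bound. Groups are given by multiplication tables.

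\subsection{Three estimates}

The first estimate is the generator enumeration of Tarjan and
Miller~\cite{Mil}.

\begin{lemma}\label{search}
Given groups $H$ and $K$ and an integer $m\le|H|$, one can list the subgroups
of order $m$ of $H$ in time $|H|^{\log m+O(1)}$, and the homomorphisms
$K\to H$ in time $|H|^{\log|K|}(|H||K|)^{O(1)}$.
\end{lemma}

\begin{proof}
Adjoining a new element to a subgroup at least doubles its order, so a group
of order $m$ has a generating set of size at most $\log m$, which can be found
greedily. Try all $\lfloor\log m\rfloor$-tuples of elements of $H$ as
generators in the first case, and all images of such a generating set of $K$
in the second. \qed
\end{proof}

\begin{lemma}\label{module}
There is an absolute constant $c$ such that every direct power $N$ of a
non-abelian simple group embeds in some $\GL_d(p)$, with $p$ prime and
$p^d\le|N|^c$.
\end{lemma}

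\begin{proof}
By taking direct sums of modules, we may assume that $N$ is simple. We may
also ignore finitely many groups, so by CFSG $N$ is alternating or of Lie
type. The group $A_m$ acts faithfully on $\F_2^m$, and $2^m\le|A_m|$ for
$m\ge5$. A group of Lie type, twisted or not, is by definition a group of
automorphisms of a Lie algebra over a finite field $K$. This algebra has
dimension $\ell+2\nu\le3\nu$, where $\ell$ is the rank of the root system and
$\nu$ is the number of positive roots. The order of the group is divisible by
$|K|^{\nu/t}$, where $t\le3$ is the order of the twist
\cite[Chapters 4, 9, 13 and 14]{Carter}. So the algebra, viewed over the prime
field, is a faithful module with at most $|K|^{3\nu}\le|N|^9$ elements. \qed
\end{proof}

\begin{lemma}\label{h2}
If $A$ is an $\F_pQ$-module, then $|H^2(Q,A)|\le|A|^{\log^2|Q|}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{coh}(b), we may assume that $|Q|=p^s$. Then $Q$ has a
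power-commutator presentation, with $s$ generators and $s(s+1)/2\le s^2$
relators. In an extension with kernel $A$ and quotient $Q$, lift the
generators and evaluate the relators; the values lie in $A$. Together with the
table of $A$ and the action, these values give a presentation of the
extension, since the group so presented maps onto it and has order at most
$|A||Q|$. Hence they determine the equivalence class, and
Theorem~\ref{coh}(a) gives $|H^2(Q,A)|\le|A|^{s^2}$. \qed
\end{proof}

\subsection{Listing the groups of order $n$}

Fix $n\ge2$ and put $\lambda=\log n$. If $k\ge2$ then $n\le k^\lambda$, so
factors polynomial in $n$ are absorbed in the bounds below.

\begin{prop}\label{step}
Let $Q$ be a group and $k\ge2$ an integer, with $k|Q|\le n$. In time
$k^{O(\lambda^2)}$ one can compute a list of groups of order $k|Q|$ which
contains, up to isomorphism, every group $G$ having a minimal normal subgroup
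$N$ with $|N|=k$ and $G/N\cong Q$.
\end{prop}

\begin{proof}
The subgroup $N$ is a direct power of a simple group. We make one list for
each of the following cases.

\emph{$N$ is non-abelian.} There are at most $k^c$ prime powers $p^d\le k^c$,
and for each of them $|\GL_d(p)|\le(p^d)^d=k^{O(\lambda)}$. By
Lemma~\ref{search}, we can list the subgroups of order $k$ of all these
matrix groups in time $k^{O(\lambda^2)}$. By Lemma~\ref{module}, one of them
is isomorphic to $N$. Now the natural map $G\to\Aut(N)\times G/N$ has kernel
$C_G(N)\cap N=1$. So, for each listed subgroup $K$, we compute $\Aut(K)$ and
output all subgroups of order $k|Q|$ of $\Aut(K)\times Q$. This direct product
has order at most $k^\lambda n\le k^{2\lambda}$, so Lemma~\ref{search} again
gives time $k^{O(\lambda^2)}$.

\emph{$N$ is abelian.} Here $k=p^a$ and $N\cong A=\F_p^a$. As
$|\GL_a(p)|\le k^\lambda$, we can list all actions $Q\to\GL_a(p)$ in time
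$k^{O(\lambda^2)}$. For each action, Gaussian elimination finds a basis of a
complement to $B^2(Q,A)$ in $Z^2(Q,A)$ in time polynomial in $n$. By
Lemma~\ref{h2}, this complement has at most $k^{\lambda^2}$ elements. Output
the group \eqref{ext} for each of them. By Theorem~\ref{coh}(a), a copy of $G$
appears. \qed
\end{proof}

\begin{theorem}\label{list}
The groups of order $n$ can be listed, one for each isomorphism type, in time
$2^{O(\log^3n)}$.
\end{theorem}

\begin{proof}
We form lists $L(m)$ for the divisors $m$ of $n$, in increasing order. Let
$L(1)$ consist of the trivial group. For $m>1$, obtain $L(m)$ by applying
Proposition~\ref{step} to every divisor $k>1$ of $m$ and every $Q\in L(m/k)$.
A non-trivial group has a minimal normal subgroup, so by induction $L(m)$
contains a copy of every group of order $m$.

Choose a constant $b$ such that the time in Proposition~\ref{step} is at most
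$k^{b\lambda^2}$. By induction, the length of $L(m)$ and the time spent in the
calls that produce it are both at most
\[
\sum_{k\mid m,\ k>1}(m/k)^{(b+2)\lambda^2}k^{b\lambda^2}
\ \le\ m^{(b+2)\lambda^2}\sum_{k\ge2}k^{-2}\ <\ m^{(b+2)\lambda^2}.
\]
Thus $L(n)$ is found in time $2^{O(\lambda^3)}$. Lemma~\ref{search} tests two
of its members for isomorphism in time $n^{O(\lambda)}$, so repetitions can be
removed within the same bound. \qed
\end{proof}

\begin{theorem}\label{quasi}
Given a graph $X$ with $n$ vertices, one can decide in time $2^{O(\log^3n)}$
whether $X$ is the commuting graph of a group and, if it is, find such a group
$G$ and an isomorphism $\Gamma(G)\to X$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{gi} to $X$ and $\Gamma(G)$ for each group $G$ listed by
Theorem~\ref{list}. \qed
\end{proof}

\begin{remark}
The encoding in \cite[Section 8.2]{ACMM} records composition factors and
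conjugation relations. These data agree for $\mathbb Z_4$ and
$\mathbb Z_2\times\mathbb Z_2$, so more is needed to recover a group. In the
proof above, the cocycle supplies the missing information.
\end{remark}

\part{Forbidden subgraphs}

\section{Groups whose commuting graph is a cograph or is chordal}

The graphs in which adjacent vertices have comparable closed neighbourhoods
are well known as the quasi-threshold graphs, the graphs that are both
cographs and chordal. For commuting graphs, the cograph condition alone is
enough. The analogous fact was proved for enhanced power graphs by Bubboloni,
Fumagalli and Praeger~\cite{BFP}, and for power graphs in \cite{DJMM} and,
independently, by Rundstr\"om (see \cite{DJMM}).

\begin{lemma}\label{nested}
The graph $\Gamma(G)$ is a cograph if and only if
\begin{equation}\label{chain}
xy=yx\quad\Longrightarrow\quad C(x)\le C(y)\ \text{ or }\ C(y)\le C(x).
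\end{equation}
In this case $\Gamma(G)$ is also chordal.
\end{lemma}

\begin{proof}
If $a,x,y,b$ are consecutive vertices of an induced path, or of an induced
cycle of length at least four, then $a\in C(x)\setminus C(y)$ and
$b\in C(y)\setminus C(x)$. So \eqref{chain} makes $\Gamma(G)$ a chordal
cograph.

Conversely, suppose that $xy=yx$, and that $a\in C(x)\setminus C(y)$ and
$b\in C(y)\setminus C(x)$. Then $ax$ also lies in $C(x)\setminus C(y)$. Since
$b$ does not commute with $x$, it cannot commute with both $a$ and $ax$.
Replacing $a$ by $ax$ if necessary, we obtain an induced path $a,x,y,b$. \qed
\end{proof}

The structure theorem of \cite{ACMM} can now be proved from a single
hypothesis. We follow the argument with components given there, and improve
the conclusion on the Fitting subgroup $F(G)$ from class at most two to
abelian. Recall that a \emph{component} is a quasisimple subnormal subgroup.
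Components centralize each other and $F(G)$, and $C_G(F(G))\le F(G)$ if there
are none \cite[31.5, 31.12 and 31.13]{Asch}.

\begin{theorem}\label{structure}
Suppose that $\Gamma(G)$ has no induced $4$-cycle, as is the case if it is
chordal or a cograph.
\begin{enumerate}
\item Either $C_G(F(G))=Z(F(G))$, or $F(G)$ is abelian and $G/F(G)$ is almost
simple.
\item If the socle of $G$ is non-abelian, then $G$ has a normal subgroup
$A\times S$, with $A$ abelian and $S$ non-abelian simple, such that
$G/(A\times S)$ embeds in $\Out(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The centralizer of a non-abelian subgroup $H$ is abelian: non-commuting pairs
$a,b\in H$ and $u,v\in C_G(H)$ would give an induced cycle $a,u,b,v$.

If $G$ has no component, the first alternative in (a) holds. Otherwise let $S$
be a component. Then $A=C_G(S)$ is abelian, so $S$ is the only component, and
$S$ and $A$ are normal. Hence $A\le F(G)\le A$. Since $S$ is perfect, the
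three subgroups lemma shows that the kernel of the action of $G$ on $S/Z(S)$
is $A$. Thus $G/A$ embeds in $\Aut(S/Z(S))$, and $AS$ maps onto the group of
inner automorphisms. This proves (a). A non-abelian socle has a non-abelian
simple direct factor, which is a component and so equals $S$. Then
$AS=A\times S$, and (b) follows. \qed
\end{proof}

As in \cite{ACMM}, the graph $\Gamma(S)$ in (b) inherits either property from
$\Gamma(G)$, and the quotient is solvable by the Schreier conjecture. This
last remark depends on CFSG, but it is not used below.

\section{Simple groups whose commuting graph is a cograph}

Until Subsection~\ref{final}, $G$ is a non-abelian simple group satisfying
\eqref{chain}.

\subsection{Maximal centralizers}

Let $\mathcal M$ be the set of maximal members, under inclusion, of
$\{C(x):x\ne1\}$. Its members are proper non-trivial subgroups, and $G$
permutes them by conjugation.

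\begin{lemma}\label{partition}
Let $M\in\mathcal M$ and $N=N_G(M)$.
\begin{enumerate}
\item If $1\ne x\in M$, then $C(x)\le M$. Each non-identity element of $G$
lies in exactly one member of $\mathcal M$.
\item If a prime $p$ divides $|M|$, then every $p$-element of $N$ lies in $M$.
In particular, $|M|$ and $|N:M|$ are coprime.
\item $N\ne M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $M=C(z)$. As $x$ commutes with $z$, the subgroups $C(x)$ and $M$ are
comparable, and maximality gives $C(x)\le M$. If $x$ also lies in
$M'=C(z')\in\mathcal M$, then $z'\in C(x)\le M$. Hence $M'=C(z')\le M$, and so
$M'=M$. Finally, every $y\ne1$ lies in a member of $\mathcal M$ containing
$C(y)$.

(b) A $p$-element of $N$ permutes $M\setminus\{1\}$, whose size is prime to
$p$. So it centralizes a non-identity element of $M$, and lies in $M$ by (a).

(c) If $N=M$, then $M\cap M^g=1$ for all $g\notin M$, by (a). Now
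Theorem~\ref{classical}(a) contradicts the simplicity of $G$. \qed
\end{proof}

\begin{lemma}\label{even}
The order of $G$ is even.
\end{lemma}

\begin{proof}
Let $M\in\mathcal M$. By Lemma~\ref{partition}(b) and (c), $N_G(M)$ has an
element of prime order outside $M$. By Lemma~\ref{partition}(a), it acts
fixed-point-freely on $M$. So $M$ is nilpotent, by Theorem~\ref{classical}(b).
All non-identity elements of $G$ therefore have nilpotent centralizers, and
Theorem~\ref{classical}(c) applies. \qed
\end{proof}

\subsection{A doubly transitive action}

Let $\Omega$ be the set of members of $\mathcal M$ of even order. It is
non-empty by Lemma~\ref{even}, and $|\Omega|>1$ because $G$ is simple. We
write $M_\alpha$ for the point $\alpha\in\Omega$ regarded as a subgroup. Its
stabilizer is $G_\alpha=N_G(M_\alpha)$, and
$G_{\alpha\beta}=G_\alpha\cap G_\beta$.

At this stage one could quote Suzuki's work on groups with a
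partition~\cite{Suz61}, or on subgroups of even order that contain the
centralizers of their non-identity elements~\cite{Suz63}. The next proposition
is a case of the latter work. We give a direct proof, using arguments with
involutions that are familiar from \cite{BF} and from the theory of strongly
embedded subgroups~\cite{Bender}.

\begin{prop}\label{zass}
The action of $G$ on $\Omega$ is faithful and doubly transitive, $|\Omega|$ is
odd, and only the identity fixes three points.
\end{prop}

\begin{proof}
Throughout, $\alpha$ and $\beta$ are distinct points of $\Omega$.

\smallskip\noindent
\emph{Step 1. If $t\in M_\alpha$ and $u\in M_\beta$ are involutions, then
$t^s=u$ for some involution $s$. This $s$ interchanges $\alpha$ and $\beta$.}

If $tu$ had even order, the involution in $\gen{tu}$ would commute with $t$
and $u$, and so would lie in $M_\alpha\cap M_\beta=1$. Thus $tu$ has odd order
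$2j+1$, and we can take $s=(tu)^jt$. It interchanges $t$ and $u$, and hence
the members of $\mathcal M$ containing them. In particular $G$ is transitive
on $\Omega$, and $|M_\alpha|=|M_\beta|$.

\smallskip\noindent
\emph{Step 2. A non-identity element of $M_\alpha$ fixes only $\alpha$.}

Otherwise some $x\in M_\alpha$ of prime order normalizes some $M_\beta$. This
prime divides $|M_\beta|$, so Lemma~\ref{partition}(b) gives
$x\in M_\alpha\cap M_\beta=1$.

\smallskip\noindent
\emph{Step 3. An involution $s$ interchanging $\alpha$ and $\beta$ inverts
every element of $G_{\alpha\beta}$.}

The involution $s$ normalizes $G_{\alpha\beta}$. Also $C(s)$ lies in a member
of $\Omega$, so $C(s)\cap G_{\alpha\beta}=1$ by Step~2. The map
$d\mapsto d^{-1}d^s$ on $G_{\alpha\beta}$ is therefore injective, hence
surjective, and $s$ inverts each $d^{-1}d^s$.

\smallskip\noindent
\emph{Step 4. Only the identity fixes three points.}

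Suppose that $x$ fixes distinct points $\alpha,\beta,\gamma$. By Step~1 there
are involutions $s_1,s_2,s_3$ interchanging the pairs $\{\alpha,\beta\}$,
$\{\beta,\gamma\}$ and $\{\gamma,\alpha\}$ respectively. Their product
$s_1s_2s_3$ fixes $\alpha$, and it inverts $x$ by Step~3. But
$G_\alpha/M_\alpha$ has odd order by Lemma~\ref{partition}(b), and in a group
of odd order only the identity is conjugate to its inverse. So $x\in M_\alpha$,
and $x=1$ by Step~2.

\smallskip\noindent
\emph{Step 5. $G_\alpha=M_\alpha G_{\alpha\beta}$.}

Let $g\in G_\alpha$, and choose involutions $t\in M_\alpha$ and $u\in M_\beta$.
By Step~1 there are involutions $s,s'$, each interchanging $\alpha$ and
$\beta$, with $t^s=u$ and $(t^g)^{s'}=u$. Then $d=ss'$ lies in
$G_{\alpha\beta}$, and $t^d=t^g$. Hence $gd^{-1}\in C(t)\le M_\alpha$.

\smallskip\noindent
\emph{Step 6. $M_\alpha$ is regular on $\Omega\setminus\{\alpha\}$.}

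By Lemma~\ref{partition}(c), we can fix $g\in G_\alpha\setminus M_\alpha$. It
centralizes no non-identity element of $M_\alpha$. So its conjugates $g^h$,
for $h\in M_\alpha$, are distinct and fill the coset $M_\alpha g$. For any
$\beta\ne\alpha$, Step~5 now shows that some $g^h$ fixes $\beta$; that is, $g$
fixes $\beta^{h^{-1}}$. By Step~4, $g$ fixes at most one point other than
$\alpha$. Thus all $\beta\ne\alpha$ lie in one $M_\alpha$-orbit, which is
regular by Step~2.

\smallskip
It follows that $G$ is doubly transitive, and that $|\Omega|=|M_\alpha|+1$ is
odd and at least $3$. The action is faithful by Step~4. \qed
\end{proof}

\subsection{The classification}\label{final}

For the converse we need the following standard description of $\Sz(q)$, where
$q=2^{2a+1}$; see \cite{Suz62} or \cite[Chapter XI, \S3]{HB}. Non-identity
elements of odd order have cyclic centralizers. A Sylow $2$-subgroup $P$
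contains the centralizer of each of its non-identity elements. Finally, $P$
can be identified with $\F_q\times\F_q$ under the product
\[
(u,v)(u',v')=(u+u',\ v+v'+u^\theta u'),
\]
where $\theta$ is the automorphism of $\F_q$ whose square is $u\mapsto u^2$.

\begin{theorem}\label{simple}
A non-abelian finite simple group $G$ has a cograph as its commuting graph if
and only if $G\cong\PSL_2(2^a)$ with $a\ge2$, or $G\cong\Sz(2^{2a+1})$ with
$a\ge1$.
\end{theorem}

\begin{proof}
If $\Gamma(G)$ is a cograph, then \eqref{chain} holds by Lemma~\ref{nested},
and $G$ acts on $\Omega$ as in Proposition~\ref{zass}. There is no regular
normal subgroup, since $G$ is simple and $G_\alpha\ne1$. So
Theorem~\ref{classical}(d) identifies $G$.

Conversely, we check \eqref{chain} for commuting elements $x,y\ne1$. If $C(x)$
is abelian then $C(x)\le C(y)$, so assume that it is not. This cannot happen
in $\PSL_2(2^a)=\SL_2(2^a)$, because the matrices commuting with a non-scalar
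$2\times2$ matrix are the polynomials in it.

In $\Sz(q)$, the element $x$ must have even order. It commutes with an
involution, and so lies in a Sylow $2$-subgroup $P$; write $x=(u,v)$. The
fixed field of $\theta$ is $\F_2$. If $u\ne0$, it follows that
$C(x)=\{(u',v'):u'\in\{0,u\}\}$, which is abelian. Hence $u=0$ and $C(x)=P$.
Then $y\in P$, and $C(y)\le P=C(x)$. By Lemma~\ref{nested}, $\Gamma(G)$ is a
cograph in both cases. \qed
\end{proof}

\end{document}
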